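\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\R}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\problem}[3]{\begin{center}\begin{tabular}{lp{0.72\textwidth}}
\toprule \multicolumn{2}{l}{#1}\\ \midrule
\textit{Instance:} & #2\\ \textit{Question:} & #3\\ \bottomrule
\end{tabular}\end{center}}

\title{Recognising Euclidean Preferences of Few Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
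\maketitle

\begin{abstract}
A preference profile is $d$-Euclidean if its voters and alternatives can be placed in $\R^d$ so that each voter ranks the alternatives by distance. Peters showed that recognising such profiles is complete for the existential theory of the reals ($\ER$-complete) for every fixed $d\ge2$. His reduction needs an unbounded number of voters. We prove that the problem is $\ER$-complete already for $d+1$ voters, and so for three voters in the plane. This is optimal, because every profile with at most $d$ voters is $d$-Euclidean. We also show that a $d$-Euclidean profile with $d+1$ voters and $m$ alternatives can require $2^{\Omega(m)}$ bits in every rational embedding, and that the $d$-Euclidean profiles with $d+1$ voters have no finite characterisation by forbidden configurations.
\end{abstract}

\section{Introduction}

Spatial models explain preferences by geometry. Voters and alternatives are points of $\R^d$, and a voter likes an alternative better the nearer it is. Such models have long been used in psychometrics \cite{BH60,Coombs64}, and they are among the standard domain restrictions of computational social choice \cite{ELP22}. Usually only the rankings are observed, and one has to decide whether any placement of the points accounts for them. If one does, the profile is called \emph{$d$-Euclidean}.

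For $d=1$ this can be decided in polynomial time \cite{DF94}. For each fixed $d\ge2$, Peters \cite{Peters17} proved that the problem is $\ER$-complete, and hence NP-hard. He also proved that embeddings may need exponentially many bits, and that no finite list of forbidden configurations describes the domain. All three proofs encode an arrangement of hyperplanes, using one voter for each prescribed cell. If the number of voters is bounded, this encoding produces only boundedly many essentially different instances.

Many profiles have few voters and many alternatives. A small jury may rank a long list of applicants, or a few sensors may rank signals by strength. One might hope that recognition is easier here. Every profile with at most $d$ voters is $d$-Euclidean \cite{BL07}, so the first case of interest has $d+1$ voters, and the positions of these voters involve only a constant number of parameters. For the plane, Bulteau and Chen \cite{BC22} asked for a characterisation of the $2$-Euclidean profiles with three voters.

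We show that this first case already has the full complexity of the general problem. For every fixed $d\ge2$, recognising $d$-Euclidean profiles with $d+1$ voters is $\ER$-complete (Theorem~\ref{thm:main}). This settles the complexity for every fixed dimension and every fixed number of voters. To our knowledge, even NP-hardness was not known for any constant number of voters. The two other negative results of Peters also hold with $d+1$ voters (Theorems~\ref{thm:precision} and~\ref{thm:minors}). In particular, the question of Bulteau and Chen has no answer in terms of finitely many forbidden configurations.

The reduction rests on convexity. Record the squared distances from an alternative to the $d+1$ voters as a point of $\R^{d+1}$. In any embedding, each of these points lies on a hyperplane that has all the others on one side. We do not know this hyperplane, but the rankings can fix the signs of its coefficients, so each alternative supplies a linear inequality with unknown coefficients of known signs. We then read gaps in the first voter's ranking as abscissae of points in an auxiliary plane, and gaps in the second voter's ranking as their ordinates. Adding up three of the inequalities forces three auxiliary points to make a left turn or a right turn, as we choose. This lets us encode the realisability of order types.

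\section{Related Work}

The closest result is the $\ER$-completeness theorem of Peters \cite{Peters17}, which builds on the work of Kang and M\"uller \cite{KM12} on sphere graphs. We use his observation that the problem lies in $\ER$, but our reduction is different from his. Both reductions ultimately depend on the universality theorem of Mn\"ev \cite{Mnev88,Shor91}.

Earlier work on small electorates concerns the size of the smallest non-Euclidean profiles. Bogomolnaia and Laslier \cite{BL07} gave a profile with $d+1$ voters and $2^{d+1}$ alternatives that is not $d$-Euclidean. It surrounds one alternative by others that compare with it in all possible ways. Our \emph{guards} adapt this idea: we omit one pattern of comparisons and obtain information about the embedding in place of a contradiction. Bulteau and Chen \cite{BC22} showed by computer that all profiles with three voters and seven alternatives are $2$-Euclidean. Chen and Grottke \cite{CG21} treated small profiles on the line, where Chen, Pruhs and Woeginger \cite{CPW15} had ruled out a finite characterisation of the whole domain. Practical methods for the plane were developed by Escoffier, Spanjaard and Tydrichov\'a \cite{EST23} and by Dvo\v{r}\'ak et al.~\cite{DKPS26}.

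Hardness for a constant number of voters has been studied for several voting rules \cite{Bachmeier19}. For example, Kemeny aggregation was recently shown to be NP-hard for three voters \cite{Peters26,Madarasi26}. In our setting there is the added difficulty that the reduction must output complete rankings without knowing a realisation of its input. A similar difficulty arises in the $\ER$-hardness proof of Hoffmann and Merckx \cite{HM18} for allowable sequences. We deal with it by flattening the unknown point set and working at several scales.

\section{Preliminaries}

\subsection{Euclidean preferences}

A \emph{profile} consists of a finite set $\Alt$ of alternatives and a strict linear order $\succ_v$ on $\Alt$ for each voter $v\in\{1,\dots,n\}$. A \emph{$d$-Euclidean embedding} assigns a point $E(v)\in\R^d$ to each voter and a point $E(a)\in\R^d$ to each alternative so that
\[
a\succ_v b\implies \|E(a)-E(v)\|<\|E(b)-E(v)\|,
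\]
where $\|\cdot\|$ is the $\ell_2$-norm. The profile is \emph{$d$-Euclidean} if it has such an embedding.

\subsection{Forbidden substructures}

A profile \emph{contains} every profile obtained from it by deleting and renaming voters and alternatives. A profile contained in a $d$-Euclidean profile is itself $d$-Euclidean. A set $\mathcal S$ of profiles \emph{characterises} the $d$-Euclidean profiles with at most $n$ voters if a profile with at most $n$ voters is $d$-Euclidean exactly when it contains no member of $\mathcal S$.

\subsection{Existential theory of the reals}

The class $\ER$ consists of the problems that reduce, by polynomial-time many-one reductions, to deciding whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution \cite{Schaefer10}. It satisfies $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$, the second inclusion being due to Canny \cite{Canny88}.

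\subsection{Order types}

The \emph{orientation} of three points $p,p',p''\in\R^2$ is the sign of the determinant with rows $(p,1)$, $(p',1)$, $(p'',1)$. If the abscissae of the three points are increasing, then the orientation is $+1$ when $p'$ lies strictly below the chord $pp''$, and $-1$ when it lies strictly above. The following is the only deep result that we use.

\begin{theorem}[Mn\"ev \cite{Mnev88}, Shor \cite{Shor91}; see {\cite[Section~4]{Matousek14}}]\label{thm:mnev}
Given an alternating map $\chi$ from the ordered triples of distinct elements of $\{0,\dots,N\}$ to $\{+1,-1\}$, it is $\ER$-complete to decide whether there are points $p_0,\dots,p_N\in\R^2$ such that each $(p_i,p_j,p_k)$ has orientation $\chi(i,j,k)$.
\end{theorem}

\section{The Recognition Problem for Few Voters}\label{sec:recognition}

For fixed $d$ and $n$ we consider the following problem.

\problem{$(d,n)$-EUCLIDEAN}{a profile with at most $n$ voters}{is the profile $d$-Euclidean?}

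\begin{proposition}[\cite{Peters17,BL07}]\label{prop:easy}
The problem \textup{$(d,n)$-EUCLIDEAN} lies in $\ER$. If $n\le d$, every instance is a yes-instance.
\end{proposition}

\begin{proof}
After squaring the distances, the definition of an embedding is a system of quadratic inequalities. If $n\le d$, let the $v$-th coordinate of $E(a)$ be the position of $a$ in $\succ_v$, and let any remaining coordinates be $0$. Put voter $v$ at $-K$ times the $v$-th unit vector. The squared distance from $v$ to $a$ is $K^2+2K\,E(a)_v+\|E(a)\|^2$, so this is an embedding for large $K$.
\end{proof}

We reduce from a version of order type realisability in which the points are sorted.

\problem{CHORD-REALISABILITY}
{an integer $N$ in unary and a list $\T$ of \emph{constraints} $(i,j,k,s)$ with $1\le i<j<k\le N$ and $s\in\{+1,-1\}$}
{are there points $q_r=(X_r,Y_r)$ with $X_1<\dots<X_N$ such that $(q_i,q_j,q_k)$ has orientation $s$ for every constraint?}

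\begin{lemma}\label{lem:chord}
\textup{CHORD-REALISABILITY} is $\ER$-hard.
\end{lemma}

\begin{proof}
We use the standard device of sending a vertex of the convex hull to infinity. Let $\chi$ be as in Theorem~\ref{thm:mnev}. Call $o$ a \emph{pivot} if the relation $i\prec j\iff\chi(o,i,j)=+1$ linearly orders the other elements. In a realisation of $\chi$, the pivots are exactly the vertices of the convex hull. Indeed, a vertex sees the other points within an angle less than $\pi$, and any other point lies inside a triangle, which gives a cycle of $\prec$. If there is no pivot, we output a fixed no-instance. Otherwise we relabel so that $0$ is a pivot and $1\prec\dots\prec N$, and output all constraints $(i,j,k,\chi(i,j,k))$ with $1\le i<j<k\le N$.

A realisation of these constraints extends to a realisation of $\chi$ by adding the point $(0,K)$ for large $K$. Conversely, let $p_0,\dots,p_N$ realise $\chi$. Since $p_0$ is a vertex of the hull, some linear map of $\R^3$ with positive determinant sends $(p_0,1)$ to $(0,1,0)$ and sends every other $(p_r,1)$ to a vector with positive last coordinate. Rescale these vectors to the form $(X_r,Y_r,1)$. No determinant has changed sign, and the determinant for $(0,i,j)$ is now $X_j-X_i$. Hence $X_1<\dots<X_N$ and all constraints hold.
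\end{proof}

Our main result is the following.

\begin{theorem}\label{thm:main}
For all fixed $d\ge2$ and $n\ge d+1$, the problem \textup{$(d,n)$-EUCLIDEAN} is $\ER$-complete.
\end{theorem}

Fix $d\ge2$. In the rest of this section we construct from $\T$ a profile $V(\T)$ with $d+1$ voters, and show that it is $d$-Euclidean if and only if $\T$ is realisable.

\subsection{Supporting vectors}

A \emph{convex representation} of a profile with $d+1$ voters is a map $F\colon\Alt\to\R^{d+1}$ with two properties. First, $a\succ_v b$ implies $F_v(a)<F_v(b)$. Second, each $p\in\Alt$ has a \emph{supporting vector}, that is, a nonzero $\lambda\in\R^{d+1}$ with
\[
\lambda\cdot\bigl(F(p')-F(p)\bigr)\ge0\qquad\text{for all }p'\in\Alt .
\]
The next lemma is a form of the classical lifting of $\R^d$ to a paraboloid.

\begin{lemma}\label{lem:support}
If $E$ is a $d$-Euclidean embedding of a profile with $d+1$ voters, then $F_v(a)=\|E(a)-E(v)\|^2$ defines a convex representation.
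\end{lemma}

\begin{proof}
Let $u_1,\dots,u_{d+1},p$ be any points of $\R^d$. The $d+1$ vectors $u_v-p$ are linearly dependent, so $\sum_v\lambda_v(u_v-p)=0$ for some $\lambda\ne0$. Changing sign if necessary, we have $\sum_v\lambda_v\ge0$. For every $p'\in\R^d$,
\[
\|p'-u_v\|^2-\|p-u_v\|^2=\|p'-p\|^2-2(p'-p)\cdot(u_v-p),
\]
and therefore
\begin{equation}\label{eq:support}
\sum_v\lambda_v\bigl(\|p'-u_v\|^2-\|p-u_v\|^2\bigr)=\Bigl(\sum_v\lambda_v\Bigr)\|p'-p\|^2\ge0 .\qedhere
\end{equation}
\end{proof}

If the points $u_v$ are affinely independent, then \eqref{eq:support} holds with $\lambda$ equal to the barycentric coordinates of $p$.

\subsection{The profile}

\paragraph{Base points.}
The profile is defined with the help of a fixed reference picture. Let $w_3,\dots,w_{d+1}$ be the vertices of a regular simplex in $\R^{d-2}$ centred at the origin. (For $d=2$, this is the single point of $\R^0$.) Define affinely independent points of $\R^d$ by
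\[
u_1=(1,0,\mathbf 0),\qquad u_2=(0,1,\mathbf 0),\qquad u_v=(0,0,w_v)\quad(v\ge3),
\]
and let $D_v(p)=\|p-u_v\|^2$. We identify $\R^2$ with the plane $\R^2\times\{\mathbf 0\}$. On this plane, put
\[
f=(x-1)^2+y^2,\qquad g=x^2+(y-1)^2,\qquad h=x^2+y^2,\qquad z=1-x-y .
\]
There we have $D_1=f$, $D_2=g$, and $D_v=h+\|w_v\|^2$ for $v\ge3$. The barycentric coordinates of $(x,y)$ are $\bigl(x,y,\frac{z}{d-1},\dots,\frac{z}{d-1}\bigr)$. We use six \emph{base points}:
\[
\begin{array}{ccrrrr@{\qquad\qquad}ccrrrr}
\toprule
 & (x,y) & f & g & h & z & & (x,y) & f & g & h & z\\
\midrule
A^+ & (3,-3) & 13 & 25 & 18 & 1  & A^- & (-2,2)  & 13 & 5  & 8 & 1\\
B^+ & (4,4)  & 25 & 25 & 32 & -7 & B^- & (-1,-1) & 5  & 5  & 2 & 3\\
C^+ & (-3,3) & 25 & 13 & 18 & 1  & C^- & (2,-2)  & 5  & 13 & 8 & 1\\
\bottomrule
\end{array}
\]
Write $\ell^+=25$ and $\ell^-=5$. For a base point $P$, let $\sigma(P)\in\{\pm1\}^{d+1}$ be the vector of signs of its barycentric coordinates. For $s=\pm1$ the table gives
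\begin{equation}\label{eq:signs}
\begin{aligned}
\sigma(A^s)&=(s,-s,1,\dots,1),\\
\sigma(B^s)&=(s,s,-s,\dots,-s),\\
\sigma(C^s)&=(-s,s,1,\dots,1).
\end{aligned}
\end{equation}

\paragraph{Guards.}
We next choose points whose comparisons with a base point $P$ reveal $\sigma(P)$.

\begin{lemma}\label{lem:guards}
For every base point $P$ and every $\tau\in\{\pm1\}^{d+1}$ other than $-\sigma(P)$, there is a point $G_{P,\tau}\in\R^d$ with $\sgn\bigl(D_v(G_{P,\tau})-D_v(P)\bigr)=\tau_v$ for all $v$.
\end{lemma}

\begin{proof}
Choose $v_0$ with $\tau_{v_0}=\sigma_{v_0}(P)$. Let $H$ be the hyperplane through the points $u_v$ with $v\ne v_0$. Then $P\notin H$, so the mirror image $P'$ of $P$ in $H$ differs from $P$. We have $D_v(P')=D_v(P)$ for $v\ne v_0$. By \eqref{eq:support}, the difference $D_{v_0}(P')-D_{v_0}(P)$ has sign $\sigma_{v_0}(P)=\tau_{v_0}$. Since $P'\notin H$, the gradients $2(P'-u_v)$ with $v\ne v_0$ are linearly independent. A small displacement of $P'$ therefore produces the other $d$ signs.
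\end{proof}

The points $G_{P,\tau}$ are the \emph{guards}. Their defining conditions are open. We may thus assume that, for each $v$, the values of $D_v$ at the guards differ from each other and from its values at the base points. The guards depend only on $d$, and the finitely many comparisons among these values are built into the reduction.

\paragraph{Alternatives and rankings.}
Number the constraints $t=1,\dots,|\T|$. For the $t$-th constraint $(i,j,k,s)$ and each $r\in\{i,j,k\}$, we introduce three \emph{main alternatives} $a_{t,r}$, $b_{t,r}$, $c_{t,r}$, whose base points are $A^s$, $B^s$, $C^s$ respectively. Each guard is also an alternative. This makes $9|\T|+6(2^{d+1}-1)$ alternatives in all.

For each voter $v$, each alternative gets a \emph{key} with four entries. The voter ranks the alternatives in increasing lexicographic order of their keys, so the smallest key is best. The key of a guard $G$ is $(D_v(G),0,0,0)$. The key of a main alternative with base point $P$ has first entry $D_v(P)$. To define its other entries, put
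\[
(e,\rho)=(1,0)\ \text{ if }r=j,\qquad (e,\rho)=(-1,1)\ \text{ if }r=i,\qquad (e,\rho)=(-1,2)\ \text{ if }r=k .
\]
The second, third and fourth entries are as follows, where $est$ and $st$ denote products.
\[
\begin{array}{cccc}
\toprule
 & \text{voter }1 & \text{voter }2 & \text{voters }v\ge3\\
\midrule
a_{t,r} & (0,\ r,\ est)   & (t,\ r,\ -est) & (st,\ s,\ -\rho)\\
b_{t,r} & (t,\ -r,\ est)  & (t,\ r,\ est)  & (t,\ 0,\ s\rho)\\
c_{t,r} & (t,\ -r,\ -est) & (0,\ -r,\ est) & (st,\ -s,\ -\rho)\\
\bottomrule
\end{array}
\]
For each voter, distinct alternatives have distinct keys. We have thus defined a profile $V(\T)$, and it can be computed in polynomial time. Comparing with \eqref{eq:signs}, we see that the fourth entries follow two rules. For a main alternative with base point $P$:
\begin{itemize}
\item[(K1)] if $v\in\{1,2\}$, the fourth entry has sign $e\,\sigma_v(P)$;
\item[(K2)] if $v\ge3$, the fourth entry equals $-\sigma_v(P)\,\rho$.
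\end{itemize}

\subsection{From an embedding to a point set}

The next lemma makes no use of the reference picture beyond the rankings that it defines. In particular, it applies to embeddings with the voters in any position.

\begin{lemma}\label{lem:sound}
If $V(\T)$ has a convex representation, then $\T$ is realisable.
\end{lemma}

\begin{proof}
Let $F$ be a convex representation.

\emph{Signs of supporting vectors.} Let $p$ be a main alternative with base point $P$ and supporting vector $\lambda$. We claim that $\sgn\lambda_v=\sigma_v(P)$ for all $v$. Suppose instead that $\lambda_{v_0}\sigma_{v_0}(P)\le0$ for some $v_0$. Then we can choose $\tau\in\{\pm1\}^{d+1}$ with $\tau_{v_0}=\sigma_{v_0}(P)$ and $\lambda_v\tau_v\le0$ for all $v$. As $\tau\ne-\sigma(P)$, there is a guard $G=G_{P,\tau}$. The first entries of the keys show that $F_v(G)-F_v(p)$ has sign $\tau_v$ for all $v$. Since $\lambda\ne0$, we get $\lambda\cdot(F(G)-F(p))<0$, a contradiction.

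\emph{Markers.} Insert the following additional keys, called \emph{markers}, for all $r\le N$ in the first row and for all $t,r$ indexing a main alternative in the second row:
\[
\begin{array}{ll@{\qquad\qquad}ll}
\text{voter 1:} & (13,\ 0,\ r,\ 0), & \text{voter 2:} & (13,\ 0,\ -r,\ 0),\\
\text{voter 1:} & (\ell^s,\ t,\ -r,\ 0), & \text{voter 2:} & (\ell^s,\ t,\ r,\ 0).
\end{array}
\]
No marker is the key of an alternative. We can therefore extend $F_1$ and $F_2$ to the markers so that they remain strictly increasing in the key. Call the values in the first row $X_r$ and $Y_r$, and those in the second row $L'_{t,r}$ and $L_{t,r}$, in this order. Then $X_1<\dots<X_N$. We show that the points $q_r=(X_r,Y_r)$ realise $\T$.

For a main alternative $p$ and $v\in\{1,2\}$, replacing the fourth entry of the key by $0$ gives a marker. Let $\bar F_v(p)$ be its value. The pair $(\bar F_1,\bar F_2)$ equals
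\begin{equation}\label{eq:markers}
(X_r,L_{t,r})\text{ at }a_{t,r},\qquad (L'_{t,r},L_{t,r})\text{ at }b_{t,r},\qquad (L'_{t,r},Y_r)\text{ at }c_{t,r}.
\end{equation}

\emph{Three inequalities.} Let $(i,j,k,s)$ be the $t$-th constraint, and let $r\in\{i,k\}$. Let $(p,p')$ be one of the pairs $(a_{t,j},a_{t,r})$, $(b_{t,j},b_{t,r})$, $(c_{t,j},c_{t,r})$, and let $\lambda$ be a supporting vector of $p$, chosen independently of $r$. For $v\ge3$, the keys of $p$ and $p'$ differ only in the fourth entry, so (K2) and the claim give
\[
\lambda_v\bigl(F_v(p')-F_v(p)\bigr)<0 .
\]
For $v\in\{1,2\}$, (K1) and the claim give
\[
\lambda_v\bigl(F_v(p)-\bar F_v(p)\bigr)>0>\lambda_v\bigl(F_v(p')-\bar F_v(p')\bigr).
\]
Combining these with $\lambda\cdot(F(p')-F(p))\ge0$, we obtain
\[
\lambda_1\bigl(\bar F_1(p')-\bar F_1(p)\bigr)+\lambda_2\bigl(\bar F_2(p')-\bar F_2(p)\bigr)>0 .
\]
Write $\Delta$ for the value at index $r$ minus the value at index $j$. By \eqref{eq:signs} and \eqref{eq:markers}, the inequalities for the three pairs can be rescaled to
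\[
s(\alpha\,\Delta X-\Delta L)>0,\qquad s(\beta\,\Delta L'+\Delta L)>0,\qquad s(\gamma\,\Delta Y-\Delta L')>0,
\]
with $\alpha,\beta,\gamma>0$ independent of $r$. Adding the first, the second, and $\beta$ times the third yields
\[
s\bigl(\alpha(X_r-X_j)+\beta\gamma(Y_r-Y_j)\bigr)>0\qquad\text{for }r\in\{i,k\}.
\]
The same inequality then holds at every point of the chord $q_iq_k$. At the point $(X_j,Y^*)$ of this chord it says that $s(Y^*-Y_j)>0$. Hence $(q_i,q_j,q_k)$ has orientation $s$.
\end{proof}

\subsection{From a point set to an embedding}

For the converse we place voter $v$ at $u_v$, the guards at their reference positions, and the main alternatives in the plane close to their base points.

The Jacobian determinant of $(f,g)$ with respect to $(x,y)$ is $4z$. Thus $(f,g)$ is a smooth coordinate system near each base point. From $f=h-2x+1$ and $g=h-2y+1$ we obtain
\begin{equation}\label{eq:diff}
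x\,\mathrm{d}f+y\,\mathrm{d}g+z\,\mathrm{d}h=0 .
\end{equation}
Fix $s$. For $\ell,\ell'$ close to $\ell^s$, let $A(\ell)$, $B(\ell,\ell')$, $C(\ell')$ be the points near $A^s$, $B^s$, $C^s$ at which $(f,g)$ equals $(13,\ell)$, $(\ell',\ell)$, $(\ell',13)$ respectively. Define positive numbers
\[
\alpha=-\frac xy\ \text{ at }A(\ell),\qquad \beta=\frac xy\ \text{ at }B(\ell,\ell'),\qquad \gamma=-\frac yx\ \text{ at }C(\ell'),\qquad
\kappa(\ell,\ell')=\frac{\alpha}{\beta\gamma}.
\]
The number $-\kappa$ is the slope of the line that these three points produce in the proof of Lemma~\ref{lem:sound}. We will use $\ell'$ to keep different constraints apart, and $\ell$ to adjust this slope.

\begin{lemma}\label{lem:tune}
For each $s$ and every sufficiently small open interval $J^s$ around $\ell^s$, the following hold for $\ell,\ell'\in J^s$.
\begin{itemize}
\item[(a)] We have $\kappa(\ell,\ell)=1$ and $\partial\kappa/\partial\ell>0$.
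\item[(b)] We have $h(A(\ell))=h(C(\ell))$. Both $s\,h(A(\ell))$ and $h(B(\ell,\ell))$ are strictly increasing in $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Reflection in the diagonal $x=y$ exchanges $f$ and $g$ and preserves $h$. It therefore maps $A(\ell)$ to $C(\ell)$. Since $g-f=2(x-y)$, the point $B(\ell,\ell)$ lies on the diagonal. This gives $\kappa(\ell,\ell)=1$ and $h(A(\ell))=h(C(\ell))$.

By continuity, it suffices to check the signs of the derivatives at $\ell=\ell'=\ell^s$. The velocity $(\dot x,\dot y)$ of $A(\ell)$ solves
\[
(x-1)\dot x+y\dot y=0,\qquad 2x\dot x+2(y-1)\dot y=1 .
\]
It equals $(\frac32,1)$ at $A^+$ and $(-1,-\frac32)$ at $A^-$. Hence the derivative $\dot x/x-\dot y/y$ of $\log\alpha$ is $\frac56$ for $s=+1$ and $\frac54$ for $s=-1$. Next, $\beta=1+(\ell-\ell')/(2y)$, so the derivative of $\log\beta$ with respect to $\ell$ is $1/(2y)$. This is $\frac18$ at $B^+$ and $-\frac12$ at $B^-$. Finally, $\gamma$ does not depend on $\ell$. Thus $\partial\log\kappa/\partial\ell$ equals $\frac{17}{24}$ for $s=+1$ and $\frac74$ for $s=-1$, which proves (a).

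By \eqref{eq:diff}, the derivative of $h(A(\ell))$ is $-y/z$ and that of $h(B(\ell,\ell))$ is $-(x+y)/z$. By \eqref{eq:signs}, the former has sign $s$ and the latter is positive. This proves (b).
\end{proof}

\begin{lemma}\label{lem:complete}
If $\T$ is realisable, then $V(\T)$ has a $d$-Euclidean embedding with voter $v$ at $u_v$ for every $v$.
\end{lemma}

\begin{proof}
Say that a placement \emph{respects} a given entry for voter $v$ if, whenever the keys of two alternatives first differ in that entry, the one with the smaller key is strictly closer to $u_v$. This property survives sufficiently small displacements. We move the main alternatives in four steps until all entries are respected for all voters.

\emph{Step 1: separating the constraints.} Take the intervals $J^s$ so small that Lemma~\ref{lem:tune} applies, that $x,y,z$ have the same signs at $A(\ell)$, $B(\ell,\ell')$, $C(\ell')$ as at their base points, and that placing main alternatives at such points respects the first entry for every voter. For the $t$-th constraint, of sign $s$, choose $\ell'_t\in J^s$. Do this so that $\ell'_t$ increases strictly with $t$ among the constraints of each sign. Put $a_{t,r}$, $b_{t,r}$, $c_{t,r}$ at $A(\ell'_t)$, $B(\ell'_t,\ell'_t)$, $C(\ell'_t)$. The second entry is now respected as well. For voters $1$ and $2$ this follows from the choice of the $\ell'_t$, and for the other voters it follows from Lemma~\ref{lem:tune}(b).

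\emph{Step 2: setting the slopes.} Let the points $(X_r,Y^0_r)$ realise $\T$. For the $t$-th constraint $(i,j,k,s)$ and a number $\mu_t$, put $\psi_t(r)=s(Y^0_r-\mu_tX_r)$. If $\mu_t$ is the slope of the chord between the points with indices $i$ and $k$, then $\psi_t(j)<\psi_t(i)=\psi_t(k)$. Moving $\mu_t$ slightly in direction $-s$, we obtain
\begin{equation}\label{eq:psi}
\psi_t(j)<\psi_t(i)<\psi_t(k).
\end{equation}
Replacing each $Y^0_r$ by $Y^0_r-KX_r$ and each $\mu_t$ by $\mu_t-K$ leaves $\psi_t$ unchanged. So we may assume that all $\mu_t$ are negative.

For a small $\delta>0$, put $Y_r=-X_r+\delta Y^0_r$ and $\kappa_t=1-\delta\mu_t>1$. Then
\begin{equation}\label{eq:flat}
s(\kappa_tX_r+Y_r)=\delta\,\psi_t(r).
\end{equation}
By Lemma~\ref{lem:tune}(a), for small $\delta$ there is $\ell_t\in J^s$ with $\ell_t>\ell'_t$ and $\kappa(\ell_t,\ell'_t)=\kappa_t$, and $\ell_t\to\ell'_t$ as $\delta\to0$. Let $A_t=A(\ell_t)$, $B_t=B(\ell_t,\ell'_t)$, $C_t=C(\ell'_t)$, and let $\alpha,\beta,\gamma$ be the ratios at these points. For $r\in\{i,j,k\}$ define
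\[
L_{t,r}=\alpha X_r-\tfrac13 s\delta\beta\gamma\,\psi_t(r),\qquad
L'_{t,r}=\gamma Y_r-\tfrac13 s\delta\gamma\,\psi_t(r).
\]
Using \eqref{eq:flat} and $\alpha=\kappa_t\beta\gamma$, we find
\begin{equation}\label{eq:thirds}
s(\alpha X_r-L_{t,r})\;=\;s(\beta L'_{t,r}+L_{t,r})\;=\;\beta s(\gamma Y_r-L'_{t,r})\;=\;\tfrac13\delta\beta\gamma\,\psi_t(r).
\end{equation}
As $\delta\to0$, the ratios $\alpha,\beta,\gamma$ have positive limits and $Y_r\to-X_r$. For small $\delta$, therefore,
\begin{equation}\label{eq:monotone}
X_r\text{ and }L_{t,r}\text{ increase strictly with }r,\qquad Y_r\text{ and }L'_{t,r}\text{ decrease strictly with }r .
\end{equation}
Fix $\delta$ so small that \eqref{eq:monotone} holds and that the first two entries are still respected when $a_{t,r}$, $b_{t,r}$, $c_{t,r}$ are moved to $A_t$, $B_t$, $C_t$. Since $\ell_t>\ell'_t$, Lemma~\ref{lem:tune}(b) shows that $h(A_t)-h(C_t)$ has sign $s$. So the third entry is now respected for the voters $v\ge3$.

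\emph{Step 3: inserting the points.} For a small $\epsilon>0$, move the main alternatives to the nearby points with the following coordinates $(f,g)$:
\begin{align*}
a_{t,r}&:\ (13+\epsilon X_r,\ \ell_t+\epsilon L_{t,r}),\\
b_{t,r}&:\ (\ell'_t+\epsilon L'_{t,r},\ \ell_t+\epsilon L_{t,r}),\\
c_{t,r}&:\ (\ell'_t+\epsilon L'_{t,r},\ 13+\epsilon Y_r).
\end{align*}
By \eqref{eq:monotone}, the third entry is respected for voters $1$ and $2$. Moreover, for each of these two voters, alternatives whose keys agree in the first three entries are at exactly the same distance.

Now consider the voters $v\ge3$. At $A_t$, $B_t$, $C_t$, the signs of $x$ and $y$ are given by \eqref{eq:signs}. Hence, respectively,
\begin{align*}
xX_r+yL_{t,r}&=|y|\,s(\alpha X_r-L_{t,r}),\\
xL'_{t,r}+yL_{t,r}&=|y|\,s(\beta L'_{t,r}+L_{t,r}),\\
xL'_{t,r}+yY_r&=|x|\,s(\gamma Y_r-L'_{t,r}).
\end{align*}
By \eqref{eq:thirds}, each of these is a positive multiple of $\psi_t(r)$, with a factor independent of $r$. Let $P_t$ be one of $A_t,B_t,C_t$. By \eqref{eq:diff}, the alternative with index $r$ near $P_t$ satisfies
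\[
h=h(P_t)-\epsilon\,\frac{\omega\,\psi_t(r)}{z(P_t)}+O(\epsilon^2),
\]
where $\omega>0$ does not depend on $r$ or $\epsilon$. By \eqref{eq:psi}, the function $\psi_t$ orders the three indices in the same way as $\rho$. By (K2), the fourth entry is therefore respected for the voters $v\ge3$ once $\epsilon$ is small. Fix such an $\epsilon$, small enough to preserve the entries respected earlier.

\emph{Step 4: breaking ties.} For each main alternative, add to $f$ the fourth entry of its key for voter~$1$ multiplied by $\zeta>0$. Likewise add to $g$ the fourth entry of its key for voter~$2$ multiplied by $\zeta$. This breaks the exact ties of Step~3 according to the fourth entries. For small $\zeta$ all entries respected earlier remain respected, and we have an embedding of $V(\T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in $\ER$ is Proposition~\ref{prop:easy}. By Lemmas~\ref{lem:support}, \ref{lem:sound} and~\ref{lem:complete}, the profile $V(\T)$ is $d$-Euclidean if and only if $\T$ is realisable. It has $d+1\le n$ voters and is computable in polynomial time. Hardness follows from Lemma~\ref{lem:chord}.
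\end{proof}

The embedding of Lemma~\ref{lem:complete} always uses the same voter positions. So the problem remains $\ER$-hard if the voters are required to be at $u_1,\dots,u_{d+1}$ and only the alternatives are to be placed.

\section{Precision}

The \emph{size} of a rational embedding is the total number of bits in the numerators and denominators of its coordinates. Peters \cite{Peters17} showed that, for fixed $d$, every $d$-Euclidean profile with $n$ voters and $m$ alternatives has a rational embedding of size $2^{O(n+m)}$. This bound is of the right form even when $n=d+1$.

\begin{theorem}\label{thm:precision}
Fix $d\ge2$. For all large $m$, there is a $d$-Euclidean profile with $d+1$ voters and at most $m$ alternatives all of whose rational embeddings have size $2^{\Omega(m)}$.
\end{theorem}

\begin{proof}
We use repeated squaring in a projective frame, an idea of Goodman, Pollack and Sturmfels \cite{GPS89} (see also \cite{MM13}). We give the construction because we need it to have only linearly many constraints.

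Require $(O,U,W)$ to have orientation $+1$ and a point $I$ to lie inside this triangle. Require every further point to lie strictly on the same side of the line $UW$ as $O$. With $\nu_O,\nu_U,\nu_W$ denoting barycentric coordinates, put
\[
\xi(p)=\frac{\nu_U(p)\,\nu_O(I)}{\nu_O(p)\,\nu_U(I)},\qquad
\eta(p)=\frac{\nu_W(p)\,\nu_O(I)}{\nu_O(p)\,\nu_W(I)} .
\]
This projective chart preserves orientations on the half-plane $\nu_O>0$. It sends $O$ to $(0,0)$ and $I$ to $(1,1)$, and it sends $U$ and $W$ to the points at infinity of the two axes. A comparison of $\xi(p)$ with $\xi(p')$ is therefore a condition on the orientation of $(W,p,p')$. In the same way, comparisons of $\eta$ use $U$, and comparisons of $\xi/\eta$ in the positive quadrant use $O$. Comparisons with $0$ and $1$ are comparisons with $O$ and $I$. Thus each of the following requirements amounts to a bounded number of orientation conditions.

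First take points $R,R',p_0$ such that $p_0$ lies inside the triangle $ORR'$ and
\[
\xi(R)<0,\quad \eta(R)<1,\qquad \xi(R')<1,\quad \eta(R')<0,\qquad 0<\xi(p_0)<\eta(p_0).
\]
The function $\xi+\eta$ is less than $1$ at $O$, $R$ and $R'$, and hence at $p_0$. So $\xi(p_0)<\frac12$. Next, for $i=0,\dots,K-1$, take points $p'_i,p''_i,p_{i+1}$ in the open positive quadrant with
\begin{gather*}
\xi(p'_i)<\xi(p_i),\qquad \eta(p'_i)>1,\qquad \eta(p''_i)<\xi(p''_i)<\xi(p_i),\\
\eta(p_{i+1})<\eta(p''_i),\qquad (\xi/\eta)(p_{i+1})<(\xi/\eta)(p'_i).
\end{gather*}
Both $\eta(p_{i+1})$ and $(\xi/\eta)(p_{i+1})$ are then less than $\xi(p_i)$, so $\xi(p_{i+1})<\xi(p_i)^2$. Consequently
\begin{equation}\label{eq:tiny}
0<\xi(p_K)<2^{-2^K}.
\end{equation}

These requirements can be met. Let $I$ be the centroid of $OUW$, so that the chart covers the region $\xi+\eta>-1$. In the chart, take $R=(-0.1,0.9)$, $R'=(0.9,-0.1)$ and $p_0=(0.1,0.2)$, and choose the remaining points one after another. Perturb all points so that their abscissae in the original plane are distinct, and number them from left to right. The orientation conditions now form a realisable instance $\T$ with $O(K)$ points and $O(K)$ constraints. Every realisation of $\T$ satisfies \eqref{eq:tiny}. By Lemma~\ref{lem:complete}, the profile $V(\T)$ is $d$-Euclidean, and it has $\Theta(K)$ alternatives.

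Suppose it has a rational embedding of size $S$; note that $S\ge K$. Every squared distance between a voter and an alternative has $O(S)$ bits. In the proof of Lemma~\ref{lem:sound}, space the $O(K)$ markers evenly within the gaps between consecutive squared distances, and at unit steps beyond the extreme ones. This gives a realisation of $\T$ in which every coordinate has $O(S)$ bits. The number $\xi(p_K)$ is a fixed rational function of ten of these coordinates, so it also has $O(S)$ bits. By \eqref{eq:tiny}, its denominator has at least $2^K$ bits. Hence $S=\Omega(2^K)$. Taking $K$ to be a small constant multiple of $m$ proves the theorem.
\end{proof}

\section{Forbidden Minor Characterisations}

Peters \cite{Peters17} observed that a polynomial-time recognisable set of forbidden configurations places the recognition problem in coNP, since one can guess the offending subprofile. By Theorem~\ref{thm:main}, no such set characterises the $d$-Euclidean profiles with at most $d+1$ voters unless $\ER\subseteq\mathrm{coNP}$. For finite sets no assumption is needed. As in the one-dimensional construction of Chen, Pruhs and Woeginger \cite{CPW15}, the obstruction is a long cycle of inequalities.

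\begin{lemma}\label{lem:cycle}
For $N\ge4$, let $\T_N$ consist of the constraints $(r-1,r,r+1,+1)$ for $2\le r\le N-1$ and the constraint $(1,2,N,-1)$. Then $\T_N$ is not realisable, but it becomes realisable when any one constraint is deleted.
\end{lemma}

\begin{proof}
The positive constraints say that the slopes of the segments $q_rq_{r+1}$ increase with $r$. This puts $q_N$ above the line $q_1q_2$, whereas the negative constraint puts it below. If the negative constraint is deleted, take $q_r=(r,r^2)$. If the constraint with middle index $r_0$ is deleted, take $q_r=\bigl(r,\ r^2-K\max\{r-r_0,0\}\bigr)$ for large $K$.
\end{proof}

\begin{theorem}\label{thm:minors}
For each $d\ge2$, no finite set of forbidden configurations characterises the $d$-Euclidean profiles with at most $d+1$ voters.
\end{theorem}

\begin{proof}
Suppose that $\mathcal S$ is such a set. Choose $N\ge4$ so that every member of $\mathcal S$ has fewer than $N-1$ alternatives. The profile $V(\T_N)$ is not $d$-Euclidean, so it contains some $V'\in\mathcal S$. There are $N-1$ constraints, so this copy of $V'$ uses no main alternative of at least one of them. Delete that constraint to obtain $\T'$. Renumbering the remaining constraints in order does not change any comparison of keys, so $V(\T')$ also contains $V'$. But $V(\T')$ is $d$-Euclidean by Lemmas~\ref{lem:cycle} and~\ref{lem:complete}, which contradicts the choice of $\mathcal S$.
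\end{proof}

\section{Convex Position}

Lemma~\ref{lem:sound} uses only supporting vectors. Our reduction therefore also applies to a problem in which no distances appear.

\begin{corollary}
Fix $n\ge3$. Given $n$ linear orders on a finite set $\Alt$, it is $\ER$-complete to decide whether $\Alt$ can be mapped to the vertices of a convex polytope in $\R^n$ so that the $v$-th coordinate is strictly increasing along the $v$-th order, for every $v$.
\end{corollary}

\begin{proof}
For membership in $\ER$, quantify over the points and, for each point, over a linear functional minimised only at that point. For hardness, let $d=n-1$ and take the orders of $V(\T)$. A map as in the statement is a convex representation, so its existence implies that $\T$ is realisable. Conversely, if $\T$ is realisable, take the embedding $E$ of Lemma~\ref{lem:complete} and map each alternative $a$ to $(D_v(E(a)))_v$. With barycentric coordinates for $\lambda$, the inequality \eqref{eq:support} is strict for $p'\ne p$. So every image point is a vertex of the convex hull.
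\end{proof}

\section{Conclusions}

For fixed $d\ge2$ and a fixed number $n$ of voters, recognising $d$-Euclidean profiles is trivial if $n\le d$ and $\ER$-complete otherwise. The problem is polynomial for $d=1$, so its complexity is now known for all fixed $d$ and $n$. In particular, a bound on the number of voters gives no polynomial-time algorithm beyond the trivial cases unless $\mathrm{P}=\ER$.

We leave two questions. First, our reduction distinguishes dimension $d$ only from dimension $d+1$, since every profile that it produces is $(d+1)$-Euclidean. Is it hard to distinguish $2$-Euclidean profiles from profiles that are not even $D$-Euclidean, for every fixed $D$? Second, the identity \eqref{eq:support} is special to the $\ell_2$-norm. Does a constant number of voters also suffice for hardness under the $\ell_1$- and $\ell_\infty$-norms, for which recognition lies in NP \cite{Peters17}?

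\end{document}
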